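# A short proof of abstract two-scale homogenization for evolutionary equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the homogenization theorem of Neukamm, Varga and Waurick from one algebraic identity and dominated convergence. The proof uses no compactness, subsequences or analyticity, and gives strong rather than weak convergence. The original statement presupposes that its homogenized operator is invertible. We verify this in all of the original applications, and show by an example that it does not follow from the axioms alone.

## 1. The theorem

### Setting

Let $H_d,H_s$ be complex Hilbert spaces and $X=H_d\otimes H_s$. Let $C_d$ (from $H_d^m$ to $H_d^n$) and $C_s$ (from $H_s^m$ to $H_s^n$) be closed and densely defined. The same letters denote their closed tensor extensions, which act from $X^m$ to $X^n$. Such an extension is a direct sum of copies of the operator. Hence extension commutes with taking adjoints and kernels, and the extended operator commutes with bounded operators on the other factor. We write $\odot$ for the algebraic tensor product.

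The hypotheses of [NVW] are as follows.

**(H1)** There are dense subspaces $D_1,D_2\subseteq H_d$ and $E_1,E_2\subseteq H_s$ with
$$
\begin{aligned}
D_1\odot H_s^m&\subseteq\operatorname{dom}C_d, & D_2\odot H_s^n&\subseteq\operatorname{dom}C_d^*,\\
H_d^m\odot E_1&\subseteq\operatorname{dom}C_s, & H_d^n\odot E_2&\subseteq\operatorname{dom}C_s^*.
\end{aligned}
$$

**(H2)** For real $\varepsilon\ne0$ there are unitaries $T_\varepsilon$ on $X$, acting componentwise on powers of $X$, with $T_{-\varepsilon}=T_\varepsilon^{-1}$, $T_\varepsilon C_s\subseteq C_sT_\varepsilon$, and
$$
\varepsilon C_dT_{-\varepsilon}u=\varepsilon T_{-\varepsilon}C_du+C_sT_{-\varepsilon}u
\qquad(u\in\operatorname{dom}C_d\cap\operatorname{dom}C_s).
$$

Strong continuity of $\varepsilon\mapsto T_\varepsilon$ is also assumed in [NVW]. We do not need it.

On $H=X^m\oplus X^n$ consider the skew-adjoint operators
$$
A=\begin{pmatrix}0&C_d^*\\-C_d&0\end{pmatrix},\qquad
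B=\begin{pmatrix}0&C_s^*\\-C_s&0\end{pmatrix}.
$$
Let $P$ be the orthogonal projection onto $K=\ker B$. The space $K\cap\operatorname{dom}A$ contains $(D_1\odot\ker C_s)\oplus(D_2\odot\ker C_s^*)$, so it is dense in $K$. The operator $PA$ is skew-symmetric on this space. Let $A_0$ be its closure in $K$.

We use the standard energy estimate behind Picard's solution theory [P]. If $L$ is skew-symmetric and $M$ is bounded with $\operatorname{Re}M\ge c>0$, then $\operatorname{Re}\langle(M+L)u,u\rangle\ge c\|u\|^2$, so $M+L$ is injective. If $L$ is skew-adjoint, the adjoint of $M+L$ obeys the same estimate. Then $M+L$ is bijective and $\|(M+L)^{-1}\|\le1/c$.

Fix $\nu\in\mathbb R$ and a continuous map $M:\nu+i\mathbb R\to L(H)$ with $\operatorname{Re}M(z)\ge c>0$. Put
$$
S_\varepsilon(z)=\big(T_{-\varepsilon}M(z)T_\varepsilon+A\big)^{-1},\qquad
S_0(z)=\big(PM(z)|_K+A_0\big)^{-1}P .
$$
Thus $S_0(z)f$ is defined exactly when the *homogenized equation* $(PM(z)+A_0)\phi=Pf$ has a solution, which is then unique.

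Let $L^2_\nu(\mathbb R;H)=L^2(\mathbb R,e^{-2\nu t}dt;H)$. The Fourier–Laplace transform $F\mapsto\widehat F$ maps it unitarily onto $L^2(\mathbb R;H)$. We write $S(\partial_t)F$ for the function whose transform is $S(\nu+i\xi)\widehat F(\xi)$.

**Theorem 1.** *Assume (H1) and (H2). Let $F\in L^2_\nu(\mathbb R;H)$ be any datum for which $S_0(\nu+i\xi)\widehat F(\xi)$ is defined for almost every $\xi$. If $A_0$ is skew-adjoint, this is every $F$. Then, as $\varepsilon\to0$,*
$$
T_\varepsilon S_\varepsilon(\partial_t)T_{-\varepsilon}F\longrightarrow S_0(\partial_t)F
\qquad\text{in the norm of }L^2_\nu(\mathbb R;H).
$$

### Relation to the original statement

The main theorem of [NVW], Theorem 4.10, asserts *weak* convergence of $T_\varepsilon S_\varepsilon(\partial_t)F$ to $S_0(\partial_t)F$. It assumes in addition that $H$ is separable, that $M$ is block diagonal and analytic on a half-plane, and that $F$ takes values in
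$$
\mathcal H=\{f\in K:T_\varepsilon f=f\text{ for all }\varepsilon\ne0\}.
$$
For such data $T_{-\varepsilon}F=F$, so Theorem 1 contains that theorem.

The proviso that $S_0$ be defined is not an added restriction. In defining $S_0$, after their Remark 4.9, the authors write the blocks of $A_0$ as
$$
\widetilde{C_d}=\overline{\iota_{s^*}^*C_d\iota_s},\qquad
\widetilde{C_d}^{\,*}=\overline{\iota_s^*C_d^*\iota_{s^*}},
$$
where $\iota_s,\iota_{s^*}$ embed $\ker C_s,\ker C_s^*$. These two formulas together say that $A_0$ is skew-adjoint. This is taken for granted in [NVW]. If one reads their theorem as claiming that (H1) and (H2) alone guarantee a limit, then it is false, as Section 4 shows.

### Previous work and what is new

The only proof of the theorem in this setting that I know is the original one. It proves a two-scale compactness theorem (Lemmas 2.5–2.7 and Theorem 2.8) and graph-norm bounds (Proposition 4.6). It then identifies subsequential limits (Theorem 4.7) and invokes uniqueness. Finally it returns to the time domain by a Montel-type compactness theorem for operator-valued analytic functions (Theorems 4.3 and 4.4). Strong convergence is proved afterwards, separately for the Maxwell and wave equations, for data with one time derivative.

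Our tool is the classical perturbed test function $\phi+\varepsilon\psi$. Three related results should be credited.

- Kurtz [Ku] used this tool to prove that semigroups generated by $A+\varepsilon^{-1}B$ converge to one generated by the compression of $A$ to $\ker B$, under a range condition.
- Koke [Ko, Theorem 2.1] proves strong resolvent convergence of such sums in the self-adjoint case, when $B$ is bounded or $A$ is $B$-bounded. Neither condition is available here.
- Dang, Gorb and Jiménez Bolaños [DGJ] obtain strong convergence with correctors, and an error identity of the same type as (2) below. Their framework is aimed at rates. It has different axioms, including a prescribed orthogonal decomposition of the space, and it constructs the effective coefficient and the corrector by block elimination.

This note makes three contributions.

1. It reduces the theorem of [NVW], under its own hypotheses, to Kurtz's device. None of the steps of the original proof listed above is needed, and no corrector is constructed. Section 2 is the entire proof, and it uses no result from the works just cited.
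2. It gives strong convergence in the general abstract setting, for non-diagonal $M$ and data outside $\mathcal H$.
3. It supplies the missing proof that $S_0$ exists in the applications (Section 3), and a counterexample in general (Section 4).

## 2. Proof of Theorem 1

Put $\mathcal D=\operatorname{dom}A\cap\operatorname{dom}B$ and $A_\varepsilon=T_\varepsilon AT_{-\varepsilon}$ for $\varepsilon\neq0$. The first lemma puts the hypotheses in block form.

**Lemma 2.** *The space $\mathcal D$ is a core for $A$ and for $B$, and*
$$
A_\varepsilon=A+\varepsilon^{-1}B\quad\text{on }\mathcal D. \tag{1}
$$

*Proof.* By the definition of the tensor extensions, $\operatorname{dom}C_d\odot E_1$ is a core for $C_d$, and $D_1\odot\operatorname{dom}C_s$ is a core for $C_s$. By (H1), both lie in the common domain of the two extensions. The same argument applies to the adjoints. This proves the core statement.

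On the first component, (1) is (H2). For the second, let $u\in\operatorname{dom}C_d\cap\operatorname{dom}C_s$ and $q\in\operatorname{dom}C_d^*\cap\operatorname{dom}C_s^*$. With $-\varepsilon$ in place of $\varepsilon$, (H2) reads $T_\varepsilon C_du=(C_d+\varepsilon^{-1}C_s)T_\varepsilon u$. Hence
$$
\langle C_du,T_{-\varepsilon}q\rangle
=\langle u,T_{-\varepsilon}(C_d^*+\varepsilon^{-1}C_s^*)q\rangle .
$$
Since $u$ ranges over a core for $C_d$, we get $T_{-\varepsilon}q\in\operatorname{dom}C_d^*$ and $T_\varepsilon C_d^*T_{-\varepsilon}q=(C_d^*+\varepsilon^{-1}C_s^*)q$. ∎

**Lemma 3.** *Let $M\in L(H)$, and suppose that the inverses $R_\varepsilon=(M+A_\varepsilon)^{-1}$ exist with $\|R_\varepsilon\|\le\gamma$. Then, for all $f\in H$ and $\phi\in\operatorname{dom}A_0$,*
$$
\limsup_{\varepsilon\to0}\|R_\varepsilon f-\phi\|\le\gamma\,\|Pf-(PM+A_0)\phi\| .
$$

*Proof.* Both sides are continuous in $\phi$ for the graph norm of $A_0$, so we may assume $\phi\in K\cap\operatorname{dom}A$. Let $\psi\in\mathcal D$. By (1) and $B\phi=0$,
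$$
(M+A_\varepsilon)(\phi+\varepsilon\psi)=(M+A)\phi+B\psi+\varepsilon(M+A)\psi. \tag{2}
$$
Subtract this from $f$, apply $R_\varepsilon$, and let $\varepsilon\to0$:
$$
\limsup_{\varepsilon\to0}\|R_\varepsilon f-\phi\|\le\gamma\,\|f-(M+A)\phi-B\psi\| .
$$
Since $\mathcal D$ is a core for $B$, the space $B\mathcal D$ is dense in $\overline{\operatorname{ran}}\,B=K^\perp$. The infimum of the right side over $\psi$ is therefore $\gamma\|P(f-(M+A)\phi)\|$. ∎

*Proof of Theorem 1.* For $z=\nu+i\xi$, the operator $T_\varepsilon S_\varepsilon(z)T_{-\varepsilon}=(M(z)+A_\varepsilon)^{-1}$ has norm at most $1/c$. Apply Lemma 3 with $f=\widehat F(\xi)$ and $\phi=S_0(z)f$. Its right side vanishes, so
$$
T_\varepsilon S_\varepsilon(z)T_{-\varepsilon}\widehat F(\xi)\longrightarrow S_0(z)\widehat F(\xi)
\qquad\text{for almost every }\xi .
$$
The left side is bounded in norm by the square-integrable function $\|\widehat F(\xi)\|/c$. Dominated convergence and Plancherel's theorem finish the proof. ∎

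## 3. Existence of the homogenized solution operator

The next proposition covers every application in [NVW]. Condition (b) is their optional invariance axiom, which their Theorem 4.10 does not assume.

**Proposition 4.** *Under (H1) and (H2), $A_0$ is skew-adjoint in each of the following cases.*

*(a) $m=1$ or $n=1$.*

*(b) $T_\varepsilon u=u$ for all $u\in\ker C_s$ and all $\varepsilon\neq0$.*

*(c) Maxwell's equations: $H_d=L^2(Q)$ with $Q\subseteq\mathbb R^3$ open, and $C_d$ is the closure of $\operatorname{curl}$ on $C_c^\infty(Q)^3$. The space $H_s$ carries a strongly continuous unitary representation of $\mathbb R^3$ with generators $\nabla_\omega$, and $C_s$ is the closure of $\nabla_\omega\times$ on the smooth vectors.*

*Proof.* In each case we find an orthogonal projection $p$ on $H_s$ and a subspace $V\subseteq\operatorname{dom}A$ such that
$$
pH\subseteq K,\qquad V\text{ is dense in }(1-p)K,\qquad AV\perp V. \tag{3}
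$$
This suffices. Since $p$ commutes with $A$, the restriction $A|_{pH}$ is skew-adjoint and $AV\perp pH$. Thus $PAV=0$, and $A_0$ extends the skew-adjoint operator $A|_{pH}\oplus0$ on $pH\oplus(1-p)K$. A skew-adjoint operator has no proper skew-symmetric extension, so
$$
A_0=A|_{pH}\oplus0. \tag{4}
$$

(a) By Lemma 2 and $T_\varepsilon C_sT_{-\varepsilon}=C_s$, the hypotheses also hold for the pair $C_d^*,C_s^*$. So we may assume $m=1$. Let $p$ project $H_s$ onto $\ker C_s$. Both $T_\varepsilon$ and its inverse preserve $pX$, so they commute with $p$. For $u\in\operatorname{dom}C_d\cap\operatorname{dom}C_s$, (1) gives
$$
pC_su=\varepsilon(T_\varepsilon C_dT_{-\varepsilon}-C_d)pu=C_spu=0 .
$$
These $u$ form a core for $C_s$, so $pX^n\subseteq\ker C_s^*$ and hence $pH\subseteq K$. Take $V=(1-p)(K\cap\operatorname{dom}A)$. It lies in $\{0\}\oplus X^n$, and $A$ is off-diagonal, so (3) holds.

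(b) Let $p$ project onto the space of $a\in H_s$ such that every $T_\varepsilon$ fixes every $x\otimes a$. Then $pT_\varepsilon=T_\varepsilon p=p$. For $\psi\in\mathcal D$, (1) gives $pB\psi=\varepsilon(Ap\psi-Ap\psi)=0$, so $pH\subseteq K$. The assumption says that $\ker C_s\subseteq pX^m$, so the same choice of $V$ works.

(c) By the spectral theorem we may take $H_s=L^2(Y)$ and $\nabla_\omega=i\kappa$, with $\kappa:Y\to\mathbb R^3$ measurable. Truncation to $\{|\kappa|\le R\}$ shows that $C_s$ is the maximal multiplication operator $a\mapsto i\kappa\times a$, which is self-adjoint. Let $p$ be multiplication by the indicator of $\{\kappa=0\}$. Then $pH\subseteq K$.

Take $V=W\oplus W$, where $W=C_c^\infty(Q)\odot(1-p)\ker C_s$. Elements of $W$ are pointwise multiples of $\kappa$. Both $C_d$ and $C_d^*$ map $\eta\otimes a\in W$ to $\nabla\eta\times a$, which is pointwise orthogonal to $\kappa$. Thus (3) holds. ∎

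In these cases Theorem 1 applies to every datum. Since $T_\varepsilon$ is unitary, for $\mathcal H$-valued $F$ it gives
$$
\|S_\varepsilon(\partial_t)F-T_{-\varepsilon}S_0(\partial_t)F\|_{L^2_\nu}\longrightarrow0 .
$$
This yields the corrector results of [NVW, Sections 5.3 and 5.4] with no separate argument.

## 4. The axioms alone do not give a limit

**Proposition 5.** *There is a system satisfying (H1) and (H2), with $H$ separable, $T_\varepsilon$ strongly continuous, and $M$ constant, coercive and block diagonal, such that $T_\varepsilon S_\varepsilon(\partial_t)F$ has no weak limit for some $F\in L^2_\nu(\mathbb R;\mathcal H)$.*

The example rests on the familiar fact that compressing $d/dy$ from a circle to an arc destroys skew-adjointness.

*Proof.* Let $m=n=2$, let $H_d=L^2(\mathbb R\times(0,1))$ with variables $(k,y)$, and let $H_s=\mathbb C^2$ with orthonormal basis $e_0,e_1$. Define
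$$
C_d(v,w)=(\partial_yv,\ \partial_yw+ikw)
$$
on its maximal domain subject to
$$
v(k,0)=w(k,1),\qquad w(k,0)=v(k,1).
$$
For each $k$ this is differentiation on a circle of length two, plus a bounded imaginary potential. Hence $C_d$ is skew-adjoint.

Let $\Lambda$ be the orthogonal projection onto $\mathbb Ce_1$, and set $C_s(a,b)=(0,i\Lambda b)$. Define
$$
T_\varepsilon(h_0\otimes e_0+h_1\otimes e_1)=h_0\otimes e_0+h_1(\cdot+1/\varepsilon,\cdot)\otimes e_1 .
$$
Then (H1) holds with $D_j=C_c^\infty(\mathbb R\times(0,1))$ and $E_j=H_s$. The family $T_\varepsilon$ is strongly continuous, commutes with $C_s$, and satisfies $T_\varepsilon C_dT_{-\varepsilon}=C_d+\varepsilon^{-1}C_s$. So (H2) holds.

Let $M=1-N$, where $Ne_0=e_1$ and $Ne_1=0$. It is block diagonal on $H$, and $\operatorname{Re}M\ge1/2$. Choose a nonzero $g\ge0$ in $C_c^\infty(\mathbb R\times(0,1))$ and put $f=(g+\partial_yg,0)\otimes e_0$. Then $(f,-f)\in\mathcal H$. Since $C_d$ and $C_s$ are skew-adjoint, $T_\varepsilon S_\varepsilon(f,-f)=(u_\varepsilon,-u_\varepsilon)$, where
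$$
(1-N+C_d+\varepsilon^{-1}C_s)u_\varepsilon=f .
$$
The $e_0$-component of $u_\varepsilon$ is $(g,0)$. Its $e_1$-component $(v,w)$ therefore solves
$$
\partial_yv+v=g,\qquad \partial_yw+(1+i\theta)w=0,\qquad \theta=k+1/\varepsilon .
$$
Put $G(k)=\int_0^1e^sg(k,s)\,ds$. The boundary conditions give $v(k,0)=e^{-2-i\theta}(v(k,0)+G(k))$, so
$$
v(k,y)=e^{-y}\left(\frac{G(k)}{e^{2+i(k+1/\varepsilon)}-1}+\int_0^ye^sg(k,s)\,ds\right).
$$
Since $G\not\equiv0$, this is one fixed function for $1/\varepsilon\in2\pi\mathbb N$ and a different fixed function for $1/\varepsilon\in\pi+2\pi\mathbb N$. So it has no weak limit.

Finally, $M$ is constant, so $S_\varepsilon(\partial_t)$ acts pointwise in time. Take $F(t)=\mathbf 1_{[0,1]}(t)(f,-f)$. ∎

By Theorem 1, the homogenized equation has no solution for this datum. No other definition of $S_0$ could restore convergence.

## 5. The elliptic theorem

Lemma 3 also gives the other abstract homogenization result of [NVW], their Theorem 3.1.

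**Corollary 6.** *Assume (H1), (H2), $m=1$ and condition (b) of Proposition 4. Let $C_d$ be injective with closed range, let $a\in L(X^n)$ satisfy $\operatorname{Re}a\ge c>0$, and let $f\in\ker C_s$. Then*
$$
C_d^*T_{-\varepsilon}aT_\varepsilon C_du_\varepsilon=f
$$
*has a unique solution, bounded in $\operatorname{dom}C_d$ uniformly in $\varepsilon$. Moreover, $T_\varepsilon u_\varepsilon\to u$ and $T_\varepsilon C_du_\varepsilon\to C_du+v$ in norm. With $p$ the projection onto $\ker C_s$, the pair $(u,v)$ is the unique solution in $(\operatorname{dom}C_d\cap\ker C_s)\times\overline{\operatorname{ran}}\,C_s$ of*
$$
C_d^*pa(C_du+v)=f,\qquad C_s^*a(C_du+v)=0,
$$
*and it satisfies $pv=0$.*

*Proof.* Let $C$ be closed, densely defined and bounded below, and let $b$ be bounded and coercive. The system $C^*q=f$, $bq-Cu=g$ is uniquely solvable for all $f,g$: eliminate $q$ and apply Lax–Milgram. The resulting bounds on $u$, $Cu$ and $q$ depend only on the data and the constants of $C$ and $b$.

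Take $M=\operatorname{diag}(0,a^{-1})$. The choice $C=T_\varepsilon C_dT_{-\varepsilon}$, $b=a^{-1}$ shows that the $R_\varepsilon$ exist and are uniformly bounded. It also gives existence, uniqueness and the bound for $u_\varepsilon$.

By (4), the homogenized equation has the same form, with $C=C_d|_{pX}$ mapping into $\ker C_s^*$ and $b$ the compression of $a^{-1}$ to $\ker C_s^*$. So it has a unique solution $(u,q)\in K$, characterized by
$$
C_d^*pq=f,\qquad v:=a^{-1}q-C_du\perp\ker C_s^* .
$$
This is the stated system, and $pv=0$ because $pX^n\subseteq\ker C_s^*$. Lemma 3 gives
$$
(T_\varepsilon u_\varepsilon,\ aT_\varepsilon C_du_\varepsilon)=R_\varepsilon(f,0)\longrightarrow(u,q).\qquad∎
$$
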